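# No relaxation to the Mott state at the dynamical transition of the infinite-dimensional Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quenches from the superfluid in the infinite-dimensional Bose-Hubbard model with no restriction on the number of bosons per site. When at most two bosons per site are allowed, there is a line of critical quenches on which the system relaxes to the Mott state and near which the oscillation period diverges. We prove that both effects are absent from the unrestricted model, at every integer filling and along the whole line. The condensate revives indefinitely, and its time integral grows at least as $t^\theta$ for every $\theta<1/5$. The obstruction lies in the high-occupation tail of the initial state.

---

Cold bosons in an optical lattice can be driven far from equilibrium by a sudden change of their interaction and then followed over many coherent oscillations [1]. Mean-field studies of such quantum quenches have uncovered dynamical transitions, at which the motion changes sharply as the final coupling is varied. These were first found in the fermionic Hubbard model [2,3]. Sciolla and Biroli [4] found one in the completely connected Bose-Hubbard model (BHM), which they solved exactly for at most $n_b=2$ bosons per site. At unit filling, a quench that gives the system the energy of the Mott state makes it relax exponentially to that state. Near this critical quench the period diverges logarithmically, and the time-averaged condensate vanishes as the inverse period.

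To our knowledge, the published evidence for $n_b>2$ is numerical, and it points both ways. References [4,5] found similar behavior for larger cutoffs, with return times that possibly diverge, and left the form of the singularity open. Strand, Eckstein and Werner [6] remarked instead that, at small initial coupling, higher occupations turn the transition into a crossover. The validity of the mean-field equation [5,7,8] and the properties of its ground states [9] have been established, but these results do not address the transition.

In this work we treat the BHM with no cutoff and prove that the critical trajectory never relaxes to the Mott state. We bound, at all times, how closely it can approach that state and how long it can stay nearby. No small parameter is involved: the results hold for every integer filling $n\ge1$ and every superfluid initial coupling.

The Hamiltonian on $V$ completely connected sites, in units of the hopping, is

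$$
\hat H=-\frac1V\sum_{i\ne j}\hat b_j^\dagger \hat b_i+\frac U2\sum_i\hat n_i(\hat n_i-1).\tag{1}
$$

As $V\to\infty$ its dynamics reduces to the Gutzwiller equation for a normalized one-site vector $\varphi=\sum_{m\ge0}\varphi_me_m$, where $e_m$ is the state with $m$ bosons [5,7]:

$$
i\dot\varphi=(h-T)\varphi,\qquad T=\alpha a^\dagger+\bar\alpha a,\qquad \alpha=\langle\varphi,a\varphi\rangle .\tag{2}
$$

Here $N=a^\dagger a$ and $h=\frac12[U(N-n)^2+N-n]$, with eigenvalues $\varepsilon_m$. We have used a rotating frame, which changes neither the occupation probabilities $|\varphi_m|^2$ nor the condensate $|\alpha|^2$. Our theorems are statements about Eq. (2).

The filling $\langle N\rangle=n$ and the energy

$$
E=\tfrac U2\Delta^2-|\alpha|^2,\qquad \Delta=\|(N-n)\varphi\|,\tag{3}
$$

are conserved. The number fluctuation $\Delta$ measures the distance from the Mott state $e_n$, which has $E=0$. Part A of the supplementary material shows that

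$$
|\alpha|^2<\tfrac12U_c\Delta^2\quad\text{if }\Delta>0,\qquad U_c=(\sqrt n+\sqrt{n+1})^2 .\tag{4}
$$

The initial state is any minimizer of $E$ at filling $n$ and coupling $U_i\in[0,U_c)$. The trial state $\varphi_{n\pm1}=\epsilon$ has $E=(U_i-U_c)\epsilon^2+O(\epsilon^4)$, so the minimum is negative. Replacing $\varphi_m$ by $|\varphi_m|$ does not raise $E$. We may therefore take $\varphi_m\ge0$, with order parameter $\alpha_i>0$ and fluctuation $\Delta_i>0$. For $U_i>0$ the minimizer obeys

$$
\big[\tfrac{U_i}2m(m-1)-\mu m-\mu'\big]\varphi_m=\alpha_i\big(\sqrt m\,\varphi_{m-1}+\sqrt{m+1}\,\varphi_{m+1}\big)\tag{5}
$$

with Lagrange multipliers $\mu,\mu'$. This forces all $\varphi_m>0$. For large $m$ it gives $\sup_{l\ge m}\varphi_l\le Cm^{-3/2}\sup_{l\ge m-1}\varphi_l$, so all exponential moments of $N$ are finite (compare [9]). Dropping the last term of (5) gives the lower bound

$$
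\varphi_m(0)\ge c\,\vartheta_1^m\,(m!)^{-3/2}\qquad\text{for every }0<\vartheta_1<2\alpha_i/U_i ,\tag{6}
$$

with $c>0$ depending on $\vartheta_1$. For $U_i=0$ the minimizer is a coherent state, and (6) holds for every $\vartheta_1$.

At $t=0$ the coupling jumps to $U=U_f$. The energy is then $E=\frac12\Delta_i^2(U_f-U_f^d)$, where

$$
U_f^d=2\alpha_i^2/\Delta_i^2 .
$$

The condition $E=0$ defines the critical line of [4,5]. It satisfies $U_i<U_f^d<U_c$ and $U_f^d\ge2$ (part A).

We can now state the results. Fix $n$, the initial state and an exponent $p>4$. Constants $c,C>0$ depend only on these data and on the interval $I$ below. In particular they are uniform as $U_f\to U_f^d$.

**Theorem 1.** *Let $I\subset(U_i,\infty)$ be a compact interval. For all $U_f\in I$ and $t\ge0$,*

$$
\Delta(t)\ge e^{-C\lambda(t)^p},\qquad \lambda(t)=1+\log(1+t)+\int_0^t\Delta(s)\,ds .\tag{7}
$$

Exponential relaxation would give $\lambda=O(\log t)$, which is incompatible with (7). The next theorem excludes relaxation at any rate.

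**Theorem 2.** *Let $I\subset(\max(U_i,1),U_c)$ be a compact interval, for instance a neighborhood of $U_f^d$. There are $\kappa,c,C>0$ such that the following holds for all $U_f\in I$ with $E<1$. Put $t_E=\infty$ if $E\le0$, and $t_E=c[\log(1/E)]^{1/p}-1$ if $E>0$.*

*(a) If $\Delta\le\kappa$ throughout $[t_0,t_1]\subset[0,t_E]$, then $t_1-t_0\le C(1+t_0)^p$.*

*(b) For $1\le t\le t_E$,*

$$
\int_0^t|\alpha(s)|^2ds\ge c\,t^{1/(p+1)} .\tag{8}
$$

*(c) If $E<0$ and $t\ge1$, this integral is also at least $ct/(1+|\log|E||)$.*

On the critical line $|\alpha|^2=U_f\Delta^2/2$, so by (a) the condensate returns above the fixed level $U_f\kappa^2/2$ infinitely often. Since $t_E\to\infty$ as $E\downarrow0$, a trapping episode that begins at a given time has bounded duration as the line is approached from either side. For $n_b=2$, by contrast, the first episode lasts a time of order $\log(1/|E|)$, and at $E=0$ the integral in (8) converges.

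The mechanism is simple. Level $m$ has energy about $Um^2/2$ and is fed from level $m-1$ with amplitude $\alpha\sqrt m$. If the motion is analytic in time, high levels follow adiabatically, so that $\varphi_m/\varphi_{m-1}\simeq2\alpha/(U_fm^{3/2})$. At the quench, however, $\alpha$ is continuous while $U$ jumps. By (6) the initial tail is too heavy, roughly by a factor $(U_f/U_i)^m$. On the other hand, a trajectory that comes very close to the Mott state is nearly analytic, and this property propagates backward to $t=0$.

Loss of time analyticity after a sudden change is known in another setting, that of wavefunctions with cusps [10]. Our backward estimate borrows the idea of an almost conserved analytic norm from work on the spatial analyticity of dispersive equations [11].

*Proof of Theorem 1.* Fix $t_1$ and set

$$
\delta=\tfrac{p-4}8,\qquad M=\lceil C_1\lambda(t_1)^2\rceil,\qquad r=M^{-2-\delta},\qquad K=\lceil M^{2+3\delta}\rceil .
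$$

The constant $C_1$ is chosen last, so $M$ is as large as needed. The constants in the lemmas do not depend on it. For a smooth scalar or vector function of time, define the truncated Taylor norm

$$
[f]_j(t)=\sum_{k=0}^j\frac{r^k}{k!}\,\|f^{(k)}(t)\| ,
$$

and let $[f]'_j$ be the same sum without the term $k=0$. Let $w$ be the part of $\varphi$ with $m>M$, and put $Z=[w]_K$. Parts B–D prove the following for $U_f\in I$.

**Lemma 1.** *If $\Delta(t_1)\le\exp(-M^{2+4\delta})$, then $Z(t_1)\le e^{-M/2}$.*

**Lemma 2.** *If $Z(t_1)\le e^{-M/2}$, then $[\varphi]_K\le C$ and $[\alpha]'_K\le Cr$ at $t=0$.*

**Lemma 3.** *Fix $\vartheta>2\alpha_i/\min I$. There is $m_0$, independent of $M$, such that the conclusion of Lemma 2 implies, for $m>m_0$,*

$$
|\varphi_m(0)|\le C\vartheta^m(m!)^{-3/2}\,e^{Cr^{-1}\log^2r}+C\,2^{-K}.\tag{9}
$$

Since $\min I>U_i$, we can choose $\vartheta<\vartheta_1$ in (6) and (9). If the hypothesis of Lemma 1 held, we would obtain

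$$
c\,\vartheta_1^m\le C\vartheta^me^{Cr^{-1}\log^2r}+C\,2^{-K}(m!)^{3/2}.
$$

Take $m=\lceil M^{2+2\delta}\rceil$. Then $r^{-1}\log^2r=o(m)$ and $m\log m=o(K)$, so this inequality fails for large $M$. Hence $\Delta(t_1)>\exp(-M^{2+4\delta})$, which is (7). ∎

To turn closeness into duration we use the instability of the Mott state [4,7], in the following form (part E).

**Lemma 4.** *For $I$ as in Theorem 2 there is $\kappa\in(0,\Delta_i)$ with this property. If $\Delta\le\kappa$ and $U_f\Delta^2\ge4E$ throughout $[t_0,t_1]$, then on that interval*

$$
\Delta(t)\le C\big(e^{-c(t-t_0)}+e^{-c(t_1-t)}\big).\tag{10}
$$

*Proof of Theorem 2.* Since $|\alpha|^2\le n$, Eq. (3) bounds $\Delta$ from above, so $\lambda(t)\le C(1+t)$. By (7), the condition $U_f\Delta^2\ge4E$ then holds on $[0,t_E]$, provided the constant in $t_E$ is small. It also gives $|\alpha|^2\ge U_f\Delta^2/4$ there.

Let $[t_0,t_1]\subset[0,t_E]$ be an interval of length $\ell$ on which $\Delta\le\kappa$. Comparing (7) and (10) at its midpoint gives

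$$
\ell\le C\lambda(t_1)^p,\qquad\text{while}\qquad \int_{t_0}^{t_1}\Delta\le C\min(\ell,1)\tag{11}
$$

by (10). Thus $\ell\le C[1+t_0+\log(1+\ell)]^p$, which implies (a).

For (b), put $S=\int_0^t\Delta^2$ and consider the maximal intervals in $[0,t]$ on which $\Delta<\kappa$. Each begins with $\Delta=\kappa$. We have $|\dot\Delta|\le C\Delta$ (part A), so an interval of length $\ell$ contributes at least $c\min(\ell,1)$ to $S$. Outside these intervals $\Delta\ge\kappa$. It follows that

$$
\int_0^t\Delta\le CS,\qquad t\le CS\,(1+\ell_{\max}),\tag{12}
$$

where $\ell_{\max}$ is the greatest length. With (11) this yields

$$
t\le CS\,[1+S+\log(1+t)]^p .
$$

Moreover $S\ge c$ for $t\ge1$, because $\Delta(s)\ge\Delta_ie^{-Cs}$. Hence $S\ge ct^{1/(p+1)}$, which proves (b).

If $E<0$, then (3) and (4) give $\Delta^2\ge2|E|/U_c$. By (10), $\ell_{\max}\le C(1+|\log|E||)$, and (c) follows from (12). ∎

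We close with the implications and limits of these results. Both dynamical signatures of the solvable model, relaxation to the Mott state and a divergent trapping time, are removed when the cutoff is lifted. This supports the remark of [6] and extends it to the whole critical line and to all integer fillings. The conclusion carries over to large finite dimension $d$. Take hopping $1/(2d)$ on the hypercubic lattice and the product initial state built from $\varphi(0)$. Reference [8] proves that the site-averaged $\langle\hat b\rangle$ converges to $\alpha(t)$ (up to our choice of frame) at each fixed time as $d\to\infty$. Each revival in Theorem 2(a) therefore occurs for all sufficiently large $d$, within a time independent of $d$.

We have not proved that the infinite-time average of the condensate is positive at $E=0$. Equation (8) shows that the average over $[0,t]$ is at least of order $t^{-p/(p+1)}$, compared with $1/t$ for $n_b=2$, but it leaves room for rare and increasingly long trapping episodes. The proof uses arbitrarily high levels, so it makes no claim at a fixed finite cutoff. We have also not estimated the constants, and the crossover may be narrow, as the numerics of [4,5] suggest.

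## Supplementary material

Throughout, $U=U_f$, $\mathcal N=N+1$ and $\xi=\varphi-\varphi_ne_n$. Note that $\|\xi\|\le\Delta$ and $\|\mathcal N\xi\|\le C\Delta\le C$.

**A. Basic estimates.** The filling constraint allows us to define

$$
D=\sum_{m>n}(m-n)|\varphi_m|^2=\sum_{m<n}(n-m)|\varphi_m|^2\le\Delta^2/2 .
$$

Split $\alpha=\sum_m\sqrt{m+1}\,\bar\varphi_m\varphi_{m+1}$ at $m=n$. By Cauchy–Schwarz, the terms with $m<n$ contribute at most $\sqrt{nD}$. Since $m\le(n+1)(m-n)$ for $m>n$, the others contribute at most $\sqrt{(n+1)D}\,(\sum_{m\ge n}|\varphi_m|^2)^{1/2}$. The last factor is below one when $D>0$. This proves (4), and hence $U_f^d<U_c$.

The inequality $U_f^d>U_i$ holds because the ground-state energy is negative. Comparison with the coherent state gives $U_i\Delta_i^2/2-\alpha_i^2\le U_in/2-n$. Since $\alpha_i^2\le n$, we get $\Delta_i^2\le n$, also for $U_i=0$. For $U_i<2$, adding $(1-U_i/2)\Delta_i^2\le(1-U_i/2)n$ gives $\Delta_i^2\le\alpha_i^2$. So $U_f^d\ge2$ in all cases.

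From (2),

$$
i\dot\alpha=\big\langle\varphi,\big[U(N-n)+\tfrac{U-1}2\big]a\,\varphi\big\rangle .\tag{S1}
$$

This quadratic form is bounded by $C\|\mathcal N\cdot\|\,\|\mathcal N\cdot\|$ and vanishes on $e_n$. Therefore $|\dot\alpha|\le C\Delta$, and (3) and (4) give $|\dot\Delta|\le C\Delta$.

Next let $G(\zeta,t)=\langle\varphi,\zeta^N\varphi\rangle$ for $\zeta>1$. Using $[a,\zeta^N]=(\zeta-1)\zeta^Na$ and Cauchy–Schwarz, we find for every $b>0$

$$
\partial_t\log G\le2|\alpha|(\zeta-1)\sqrt{\partial_\zeta\log G}\le|\alpha|(\zeta-1)\big(b+b^{-1}\partial_\zeta\log G\big).
$$

Take $b=\int_0^t|\alpha|$ and integrate along $\dot\zeta=-|\alpha|(\zeta-1)/b$. This gives

$$
\log G(\zeta,t)\le\log G\big(1+e(\zeta-1),0\big)+e(\zeta-1)b^2 .
$$

The computation is legitimate for the equations truncated at any finite level. By compactness their solutions converge to a global solution of (2) that obeys the same bounds and conservation laws. It is smooth in time in every exponentially weighted norm. It is unique because two solutions satisfy $\frac d{dt}\|\varphi-\tilde\varphi\|\le C\|\varphi-\tilde\varphi\|$ (see also [8]).

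Since $b\le C\lambda(t)$, taking $\zeta=e^8$ and $C_1$ large gives

$$
\|e^{4N}\varphi(t)\|\le e^{M/3}\qquad(0\le t\le t_1).\tag{S2}
$$

**B. Proof of Lemma 1.** All quantities are evaluated at $t_1$. By (S2) and Cauchy–Schwarz,

$$
\omega:=\|e^{2N}\xi\|\le\Delta^{1/2}e^{M/6}\le1 .
$$

For $0\le k\le K$ put $g_k=(1+N/K)^{2(K-k)}$, so that $1\le g_k\le e^{2N}$. For $k<K$, each operator $O\in\{h,a,a^\dagger\}$ satisfies $\|g_{k+1}Of\|\le CK^2\|g_kf\|$. With $R=K^7$, we claim that

$$
\|g_k\xi^{(k)}\|\le\omega R^kk!,\qquad|\varphi_n^{(k)}|\le R^kk!\qquad(0\le k\le K).
$$

This is true for $k=0$. Assume it up to some $k<K$. In the Leibniz expansion of $\alpha^{(j)}$ every term contains a factor of $\xi$ or one of its derivatives, because $\langle e_n,ae_n\rangle=0$. Hence $|\alpha^{(j)}|\le CK^3\omega R^jj!$ for $j\le k$.

A second Leibniz expansion, together with $he_n=0$, gives

$$
\|g_{k+1}\varphi^{(k+1)}\|\le\|g_{k+1}h\xi^{(k)}\|+\|g_{k+1}(T\varphi)^{(k)}\|\le CK^6\omega R^kk!.
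$$

For large $K$ this proves the claim at order $k+1$. Consequently

$$
Z(t_1)\le(K+1)R^K\omega\le\exp\big(-\tfrac12M^{2+4\delta}+\tfrac M6+CK\log K\big)\le e^{-M/2}.\qquad∎
$$

**C. Proof of Lemma 2.** The norms $[\cdot]_j$ are submultiplicative under products and scalar products, and they satisfy

$$
[f]'_j\le r[\dot f]_{j-1},\qquad[\dot f]_{j-1}\le(j/r)[f]_j .
$$

Let $P$ project onto $m\le M$, and put $Q=1-P$ and $y=\Delta+e^{-M/5}$. The tail $w=Q\varphi$ obeys

$$
i\dot w=(h-QTQ)w-\sqrt{M+1}\,\alpha\,\varphi_M\,e_{M+1}.\tag{S3}
$$

*Step 1: the tail controls the other Taylor norms.* Consider a time $t\le t_1$ at which $Z\le e^{-M/4}$. We prove by induction on $j\le K$ that

$$
[\mathcal NP\xi]_j+[\alpha]_j\le By,\qquad[\varphi_n]_j\le2 .\tag{S4}
$$

Here $B$ is a constant chosen so that the first bound holds for $j=0$ with $B/2$. Assume (S4) at order $j-1$, so that $[\alpha]_{j-1}\le C$. The constants below may depend on $B$, but not on $j$ or $M$.

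Apply $e^NP$ to (2). On the range of $P$, the operator $h$ has norm at most $CM^2$, and $e^Nae^{-N}$ and $e^Na^\dagger e^{-N}$ have norm at most $C\sqrt M$. Thus

$$
[e^NP\varphi]_j\le\|e^N\varphi\|+CrM^2[e^NP\varphi]_{j-1}+Cr\sqrt M\,e^MZ .
$$

The middle term can be absorbed because $rM^2=M^{-\delta}$. By (S2),

$$
[\varphi_M]_j\le e^{-M/2}+Cr\sqrt M\,Z .\tag{S5}
$$

Now solve (S3) for $hw$. On the range of $Q$ we have $h\ge c\mathcal N^2$ and $\mathcal N^{1/2}\le M^{-3/2}\mathcal N^2$. The term $QTQw$ can therefore be absorbed, and

$$
[\mathcal N^2w]_{j-1}\le C(K/r)\big(Z+e^{-M/2}\big)\le e^{-M/5}.\tag{S6}
$$

Hence $[\mathcal N\xi]_{j-1}\le Cy$ and $[\mathcal N\varphi]_{j-1}\le C$. Equation (S1) then gives

$$
[\alpha]'_j\le Cr\,[\mathcal N\xi]_{j-1}[\mathcal N\varphi]_{j-1}\le Cry .\tag{S7}
$$

Likewise, (2) gives $[\varphi_n]'_j\le Cr$ and

$$
[\mathcal NP\xi]'_j\le Cr\big(M^2[\mathcal NP\xi]_{j-1}+\sqrt M\,[\alpha]_{j-1}[\mathcal N\varphi]_{j-1}\big)\le CM^{-\delta}y .
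$$

For large $M$ these bounds close the induction. Thus (S4)–(S7) hold with $j=K$.

*Step 2: the tail norm is almost conserved.* Differentiate (S3) $k$ times. The symmetric operator $h-QTQ$ does not change $\|w^{(k)}\|$, so only terms with at least one derivative on $T$, and the source term, contribute. Summing over $k\le K$ gives, for almost every $t$,

$$
|\dot Z|\le C[\alpha]'_K\,[\mathcal N^{1/2}w]_{K-1}+C\sqrt M\,[\alpha]_K[\varphi_M]_K .
$$

By Hölder's inequality and (S6),

$$
[\mathcal N^{1/2}w]_{K-1}\le Z^{3/4}[\mathcal N^2w]_{K-1}^{1/4}\le C(K/r)^{1/4}\big(Z+e^{-M/2}\big).
$$

Our choice of scales gives $r(K/r)^{1/4}\le C/M$. Therefore, as long as $Z\le e^{-M/4}$,

$$
|\dot Z|\le Cy\,\big(Z/M+\sqrt M\,e^{-M/2}\big).
$$

Since $\lambda(t_1)\le\sqrt M$, we have $t_1\le e^{\sqrt M}$ and $\int_0^{t_1}y\le\sqrt M+1$. Gronwall's inequality, applied backward from $t_1$, gives

$$
Z\le CMe^{-M/2}<e^{-M/4}.
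$$

By continuity this bound persists down to $t=0$. There (S4) and (S7) prove the lemma. ∎

**D. Proof of Lemma 3.** Choose $A>\alpha_i$ and $\eta\in(0,\frac12)$ such that $2A/[(1-2\eta)\min I]<\vartheta$. Let $\varphi^K(z)$, $\alpha^K(z)$ and $\beta^K(z)$ be the degree-$K$ Taylor polynomials of $\varphi$, $\alpha$ and $\bar\alpha$ at $t=0$. For complex $|z|\le r$ and large $M$, the hypothesis gives $\|\varphi^K\|\le C$ and $|\alpha^K|,|\beta^K|\le A$.

By (2), the residual

$$
i\partial_z\varphi^K_m-\varepsilon_m\varphi^K_m+\sqrt m\,\alpha^K\varphi^K_{m-1}+\sqrt{m+1}\,\beta^K\varphi^K_{m+1}
$$

has no terms of degree below $K$. Its remaining terms come from the last three summands. For $m\ge1$ and $|z|\le r/2$ it is therefore at most $Cm^22^{-K}$.

We now move along the imaginary axis, where the level energies act as damping rates. Put $\chi_m(s)=|\varphi^K_m(i(r/2-s))|$ for $0\le s\le r/2$. Wherever $\chi_m>0$,

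$$
\chi_m'\le-\varepsilon_m\chi_m+A\sqrt m\,\chi_{m-1}+A\sqrt{m+1}\,\chi_{m+1}+Cm^22^{-K}.\tag{S8}
$$

Let $\rho_m=A\sqrt m/[(1-2\eta)\varepsilon_m]$. Fix $m_0$ so that, for $m>m_0$ and $U\in I$, the sequence $\varepsilon_m$ is increasing and

$$
\varepsilon_m\ge cm^2,\qquad\rho_m\le1,\qquad2A\sqrt{m+1}\le\eta\varepsilon_m .
$$

Define

$$
b_{m_0}=1,\qquad b_m(s)=\rho_mb_{m-1}(s)+e^{-\eta\varepsilon_ms}\quad(m>m_0).
$$

For $m>m_0$ these functions satisfy $b_m(0)\ge1$ and

$$
b_m'\ge-\eta\varepsilon_mb_m,\qquad b_{m+1}\le2b_m,\qquad A\sqrt m\,b_{m-1}\le(1-2\eta)\varepsilon_mb_m .
$$

Combining these inequalities gives

$$
b_m'\ge-\varepsilon_mb_m+A\sqrt m\,b_{m-1}+A\sqrt{m+1}\,b_{m+1}.
$$

Also $\varepsilon_m-2A\sqrt{m+1}\ge cm^2$. For a large constant $C_0$, the functions $F_m=C_0(b_m+2^{-K})$ therefore satisfy the strict reverse of (S8). They exceed $\chi_m$ at $s=0$ and at $m=m_0$.

As $m\to\infty$, $\chi_m\to0$ uniformly in $s$, so only finitely many indices could violate $\chi_m<F_m$. At a first contact we would have $\chi'_m\ge F'_m$, whereas the two differential inequalities give $\chi'_m<F'_m$. Hence no contact occurs.

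At $s=r/2$, writing $\pi_m=\rho_{m_0+1}\cdots\rho_m$, we obtain

$$
|\varphi_m(0)|\le C_0\pi_m\Big(1+\sum_{j=m_0+1}^m\frac{e^{-\eta\varepsilon_jr/2}}{\pi_j}\Big)+C_02^{-K}.
$$

Finally, $e^{-Cj\log j}\le\pi_j\le C\vartheta^j(j!)^{-3/2}$, and

$$
\sum_je^{Cj\log j-crj^2}\le e^{C'r^{-1}\log^2r},
$$

as one sees by splitting the sum at a large multiple of $r^{-1}|\log r|$. This gives (9). ∎

**E. Proof of Lemma 4.** Let $u=\bar\varphi_n\varphi_{n+1}$ and $v=\bar\varphi_{n-1}\varphi_n$. Then $|u|,|v|\le\Delta$ and

$$
\alpha=\sqrt{n+1}\,u+\sqrt n\,v+O(\Delta^2).
$$

The hypothesis gives $|\alpha|^2\ge U\Delta^2/4$. For small $\kappa$, the norm $|(u,v)|$ is thus comparable to $\Delta$. From (2),

$$
i\dot u=\tfrac{U+1}2u-\sqrt{n+1}\,\alpha+O(\Delta^2),\qquad i\dot v=-\tfrac{U-1}2v+\sqrt n\,\alpha+O(\Delta^2).
$$

The linear part has real rates $\pm\gamma$, where $4\gamma^2=(U_c-U)(U-U_c^{-1})$ is bounded away from zero on $I$. In its eigencoordinates $q=(q_+,q_-)$,

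$$
\dot q_\pm=\pm\gamma q_\pm+f_\pm,\qquad|f|\le C|q|^2\le\gamma|q|/4
$$

for small $\kappa$.

The usual cone argument now applies. The difference $|q_+|^2-|q_-|^2$ is nondecreasing. On the initial segment where it is negative, $|q|\le\sqrt2|q_-|$ and $|q_-|$ decays at rate at least $\gamma/2$. On the remaining segment, $|q|\le\sqrt2|q_+|$ and $|q_+|$ grows at rate at least $\gamma/2$. Since $|q|\le C\kappa$ at both ends, (10) follows. ∎
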